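\documentclass[12pt]{amsart}
\usepackage{times,amsfonts,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ML}{\mathcal{ML}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\parskip 3pt

\title{Wilson loops and simple curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso, Paternain, Peraza and Reisenberger proved that a primitive curve on a surface with boundary is simple exactly when its Goldman bracket with its inverse vanishes. We show that this can be tested on representations of one fixed dimension. On every oriented surface, closed or not, and for every $n\geq 5$, a curve is a power of a simple curve if and only if the trace of that bracket vanishes on all representations into $SU(n)$. The statement is false for $n\leq 3$. The case $n=4$ is left open.
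\end{abstract}

\maketitle

\section{Introduction}

Goldman \cite{Go} turned the free abelian group on the free homotopy classes of loops of an oriented surface $M$ into a Lie algebra. If $\alpha$ and $\beta$ represent $X$ and $Y$ and are in general position, then
\begin{equation}\label{goldman}
[X,Y]=\sum_{p\in\alpha\cap\beta}\epsilon_p\,\{\alpha_p\beta_p\},
\end{equation}
where $\epsilon_p=\pm1$ is the sign of the crossing and $\{\alpha_p\beta_p\}$ is the class of the product of the two loops based at $p$.

Chas \cite{Ch} conjectured that the equation $[X,X^{-1}]=0$ characterizes the powers of simple curves. Alonso, Paternain, Peraza and Reisenberger \cite{APPR} proved this for primitive classes on compact surfaces with boundary. They deduced it from the same statement for {\em strings}, which are piecewise geodesic loops modulo thin homotopy. Criteria that use other powers of $X$ are due to Chas and Krongold \cite{CKr} and to Chas and Gadgil \cite{CG}. For related results obtained by hyperbolic geometry see \cite{CKa} and \cite{Wa}.

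All these results take place in the Lie algebra itself. The bracket, however, comes from the moduli spaces of flat connections. For a linear representation $\rho$ of $\pi_1(M)$ let $W_X(\rho)=\tr\rho(X)$ be the {\em Wilson loop} of $X$, and extend $W$ linearly. Goldman showed that on the moduli space of a closed surface, for $SU(n)$ or $SL_n(\C)$ and with a suitable normalization,
\begin{equation}\label{poisson}
\{W_X,W_Y\}=W_{[X,Y]}-\tfrac1n\,(X\cdot Y)\,W_XW_Y,
\end{equation}
where $X\cdot Y$ is the algebraic intersection number. The map $W$ has a kernel for every $n$ \cite{DK}. So knowing that $[X,X^{-1}]\neq0$, or even that none of its terms cancel, does not tell us that $\{W_X,W_{X^{-1}}\}\neq0$ in any given rank. Our main result is that one rank works for all curves and all surfaces.

\begin{theorem}\label{main}
Let $M$ be a connected oriented surface, let $n\geq5$, and let $G$ be $SU(n)$, $SL_n(\C)$ or $GL_n(\C)$. A free homotopy class $X$ of $M$ is a power of a simple curve if and only if $W_{[X,X^{-1}]}$ vanishes on $\Hom(\pi_1(M),G)$.
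\end{theorem}

The surface may be closed, and $X$ need not be primitive. For unitary representations $W_{X^{-1}}=\overline{W_X}$. Thus on a closed surface of genus at least two the theorem says that {\em the real and imaginary parts of an $SU(n)$ Wilson loop Poisson commute exactly when the loop is a power of a simple curve}. We know of no earlier version of this criterion in a rank independent of the curve.

The bound $n\geq5$ is within one of being optimal.

\begin{theorem}\label{three}
Suppose that $M$ contains a $\pi_1$-injective one-holed torus, with standard generators $a,b$. Then $X=\{a^2ba^{-2}b^{-1}\}$ is not a power of a simple curve, but $W_{[X,X^{-1}]}$ vanishes on $\Hom(\pi_1(M),GL_n(\C))$ for $n\leq3$.
\end{theorem}

We have not been able to decide the case $n=4$; see Remark \ref{four}. Theorem \ref{main} also sharpens the result of \cite{APPR} on strings. A string has a Wilson loop for every connection, flat or not.

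\begin{corollary}
Let $M$ be an oriented Riemannian surface and $n\geq5$. A primitive string $X$ has a simple representative if and only if $W_{[X,X^{-1}]}$ vanishes for every smooth connection on the trivial $SU(n)$-bundle over $M$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.2]{APPR} it is enough to show that this vanishing implies $[X,X^{-1}]=0$. Let $C$ be the graph traced by $X$ and $C_\varepsilon$ a thin neighborhood of it. By \cite[\S3.3]{APPR}, the bracket of strings in $C$ is the Goldman bracket of $C_\varepsilon$. Every representation $\pi_1(C_\varepsilon)\to SU(n)$ is the holonomy of a flat connection on the trivial bundle, and a cut-off function extends this connection from a neighborhood of $C$ to $M$. By Theorem \ref{main} the class of $X$ in $C_\varepsilon$ is a power of a simple curve, so the bracket is zero.
\end{proof}

The proof of Theorem \ref{main} does not use \cite{APPR}. In section \ref{s.cut} we cut a closed surface along a simple curve $\gamma$ so that a self-intersection of $X$ appears as a cross inside a quadrilateral. Gabai's connectivity theorem \cite{Ga} shows that this is possible outside one explicit family of curves. In section \ref{s.lead} we twist a representation along $\gamma$ and compute the leading term of $W_{[X,X^{-1}]}$. In section \ref{s.nonzero} we show that this term is not identically zero. The difficulty is that $X$ and $X^{-1}$ may be made of exactly the same arcs, each used equally often. We separate them by the linear algebra behind Kramers' degeneracy: a nonzero vector $(Z_+,Z_-)$ is never proportional to $(-\overline{Z_-},\overline{Z_+})$.

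Some of our tools are adapted from elsewhere. Train tracks with crossing diagonals appear in \cite{ES}, the breaking up of singularities of flat surfaces in \cite{KZ}, and the gluing of local systems from configurations of flags in \cite{FG}.

\section{Wilson loops}

\subsection{Definitions and basic properties}

Write $F_X=W_{[X,X^{-1}]}$. We say that $X$ {\em commutes in rank $n$} if $F_X$ vanishes on $\Hom(\pi_1(M),GL_n(\C))$. A power of a simple curve can be made disjoint from its inverse, so it commutes in every rank. We shall use the standard fact that a loop in a compact $\pi_1$-injective subsurface is a power of a simple curve in $M$ only if it is so in the subsurface.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $F_X(\rho)$ does not change if we tensor $\rho$ with a one-dimensional representation, or add one to it. In particular, if $X$ commutes in rank $n$ then it commutes in every lower rank.
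\item If $F_X$ vanishes on $\Hom(\pi_1(M),SU(n))$ then $X$ commutes in rank $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of $[X,X^{-1}]$ are null-homologous and their signs add up to $X\cdot X^{-1}=0$. This gives (1).

The group $H_1(M,\Z)$ is free abelian, so the determinant of a unitary representation has an $n$-th root. Under the hypothesis of (2), $F_X$ therefore vanishes on all representations into $U(n)$. If $\pi_1(M)$ is free these are Zariski dense. If $M$ is closed of genus at least two, $\Hom(\pi_1(M),GL_n(\C))$ is an irreducible variety \cite{RBC}. An irreducible unitary representation is a smooth point of it, near which the unitary representations form a totally real submanifold of full dimension. So they are again Zariski dense. On the torus $F_X$ is always zero.
\end{proof}

\begin{remark}\label{retract}
Let $H$ be a one-holed torus in a closed surface $M$ of genus at least two. Every representation of $\pi_1(H)=\langle a,b\rangle$ extends to $\pi_1(M)$: send the generators of a second handle to $b,a$, and those of the other handles to $1$.
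\end{remark}

\subsection{Proof of Theorem \ref{three}}

Let $H$ be the one-holed torus and $d=aba^{-1}b^{-1}$. Cutting $H$ along $a$ gives a pair of pants with boundary loops $a$, $a'=ba^{-1}b^{-1}$ and $(aa')^{-1}=d^{-1}$. The class $X=\{a^2a'^2\}$ lies in this pair of pants and is not a power of a boundary loop, so it is not a power of a simple curve.

For $C\in SL_3(\C)$ we have $\tr C-\tr C^{-1}=\det(C-1)$. Let $A,B\in SL_3(\C)$ with $A=\diag(\lambda_1,\lambda_2,\lambda_3)$. The matrix $AB-BA$ has zero diagonal, and $A^2B-BA^2$ is obtained from it by multiplying the entry $(i,j)$ by $\lambda_i+\lambda_j$. This multiplies the determinant by $\prod_{i<j}(\lambda_i+\lambda_j)=\tr A\,\tr A^{-1}-1$. Hence, on all representations into $SL_3(\C)$,
\[ W_X-W_{X^{-1}}=(W_aW_{a^{-1}}-1)(W_d-W_{d^{-1}}). \]

Embed $H$ in a closed surface of genus two. Since $X$ can be made disjoint from $a$ and $d$, Equation \eqref{poisson} shows that $W_X$ Poisson commutes with the right hand side. So $F_X=\{W_X,W_{X^{-1}}\}=0$ at the irreducible representations. By Remark \ref{retract} and density, $F_X$ vanishes on $\Hom(\pi_1(H),SL_3(\C))$. By Lemma \ref{basic}, $X$ commutes in ranks $n\leq 3$ on $H$, and hence on $M$. \qed

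\section{Laminations and cuttings}\label{s.cut}

\subsection{Definition of cuttings}

A {\em seam} of a pair of pants is a simple arc joining two different boundary components.

\begin{definition}\label{d.cut}
A {\em cutting} of $M$ is one of the following.
\begin{enumerate}
\item $M$ is closed of genus at least two, $\gamma$ is a simple closed curve, and the surface cut along $\gamma$ is divided into finitely many polygons and bands. A {\em polygon} is a disc meeting the boundary in three or four disjoint arcs, its {\em sides}. The arcs between consecutive sides are its {\em cusps}. The {\em bands} are rectangles with two opposite sides on the boundary, and they join the cusps in pairs.
\item $M$ is a pair of pants and $\gamma$ is the union of two disjoint non-parallel seams. We regard the cut surface as one polygon with four sides on $\gamma$, and there are no bands.
\end{enumerate}
The cutting is {\em adapted} to a closed curve $\alpha$ if $\alpha$ is transverse to $\gamma$, meets it, and each of the arcs into which $\gamma$ divides $\alpha$ joins two different sides of a polygon or the two sides of a band. The arcs in bands are required to be embedded and disjoint.
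\end{definition}

We always number the sides of a quadrilateral so that $1$ is opposite to $2$ and $3$ is opposite to $4$. Let $n_{ab}$ be the number of arcs of $\alpha$ {\em of type $ab$}, i.e.\ going from side $a$ to side $b$. The quadrilateral is {\em crossed} if $n_{12}+n_{21}>0$ and $n_{34}+n_{43}>0$. It is {\em balanced} if $n_{12}=n_{21}$ and $n_{34}=n_{43}$.

For the rest of this section $M$ is a closed hyperbolic surface and $X$ is not a power of a simple curve. Our goal is the following.

\begin{proposition}\label{dichotomy}
At least one of the following holds.
\begin{itemize}
\item[(A)] Some cutting of $M$ adapted to a representative of $X$ has a crossed quadrilateral.
\item[(B)] $X$ has a representative in a pair of pants $R$ obtained by cutting a one-holed torus $H\subset M$ along a non-separating curve, and $R$ has a cutting adapted to it whose quadrilateral is crossed and not balanced.
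\end{itemize}
\end{proposition}

We use the basic theory of laminations, foliations and train tracks \cite{CEG,FLP,PH}. We write $\ML$ for the space of measured laminations and $i$ for the geometric intersection number. An {\em ending lamination} is a minimal geodesic lamination $\lambda$ whose complementary regions are ideal polygons. The measured laminations with such a support are dense in $\ML$. Gabai proved that the set of ending laminations, with the quotient topology obtained by forgetting the measure, is connected \cite[Theorem 0.1]{Ga}.

We say that $X$ is {\em linked with $\lambda$} if some complementary polygon contains two arcs of the geodesic of $X$ which cross each other and end on four different sides.

Let $U$ be a thin train track neighborhood of $\lambda$, foliated by ties, and let $\tau$ be the track. The complement of $U$ has one disc for each polygon of $\lambda$, with corresponding sides. A small perturbation $\alpha$ of the geodesic of $X$ meets $U$ along finitely many distinct ties, and each of its remaining arcs joins two different sides of a disc. We call this a {\em standard position} for $X$.

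\subsection{Curves that are never linked}

A {\em multicurve} is a disjoint union of essential simple closed curves, possibly parallel.

\begin{lemma}\label{multicurve}
If $X$ is linked with no ending lamination, there is a multicurve $\mu$ such that $i(X,\cdot)=i(\mu,\cdot)$ on $\ML$.
\end{lemma}

\begin{proof}
Let $\lambda\in\ML$ be supported on an ending lamination, and take $\alpha$ in standard position. In each disc, no two of the pairs of sides joined by arcs of $\alpha$ are interlaced. So we can reconnect the endpoints by disjoint arcs, keeping the number of arcs between each pair of sides. This turns $\alpha$ into a multicurve $\mu(\lambda)$.

If $\lambda_j\to\lambda$ in $\ML$, every Hausdorff limit of the supports is the support of $\lambda$ with some diagonals added. Hence every $\lambda'$ near $\lambda$ is carried by a track $\tau'$ obtained by adding disjoint diagonals to $\tau$. Draw each arc of $\alpha$ and of $\mu(\lambda)$ so that it crosses only the diagonals separating its two sides, once each. Then neither $\alpha$ nor $\mu(\lambda)$ forms a bigon with $\tau'$, so their intersection numbers with $\lambda'$ are the sums of the weights they cross. They cross each branch equally often. Thus $i(X,\cdot)=i(\mu(\lambda),\cdot)$ near $\lambda$.

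A multicurve is determined by its intersection function on any nonempty open subset of $\ML$. Indeed, we may take this subset to be a cone, and it contains the attracting lamination of some pseudo-Anosov map. There is a finite system of curves whose intersection numbers determine every multicurve \cite{FLP}, and a high power of the map moves this system into the cone.

It follows that $\mu(\lambda)$ is locally constant in $\lambda$. The measures with a given support form a convex set, so $\mu(\lambda)$ depends only on the support. By Gabai's theorem it is constant. The lemma follows by density and continuity.
\end{proof}

\begin{lemma}\label{pants}
If $X$ is linked with no ending lamination, then {\rm(B)} holds.
\end{lemma}

\begin{proof}
Take a pants decomposition containing the components of the multicurve $\mu$ of Lemma \ref{multicurve}. Its curves have zero intersection with $X$, so $X$ lies in one of its pairs of pants $R$. Write $\pi_1(R)=\langle d_1,d_2,d_3\mid d_1d_2d_3=1\rangle$, where the $d_j$ are the boundary loops. We number them so that $d_1$ is not glued in $M$ to another boundary component of $R$. Let $s_{jk}$ be the essential simple arc from the $j$-th boundary component to the $k$-th.

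Cut $R$ along $s_{12}\cup s_{13}$. The cyclically reduced word of $X$ in $d_2,d_3$ gives an adapted representative, with one arc for each pair of consecutive letters. If the two exponents have the same sign, the arc joins adjacent sides. The pairs $d_2d_3^{-1}$ and $d_3d_2^{-1}$ join two opposite sides, in the two directions. The pairs $d_2^{-1}d_3$ and $d_3^{-1}d_2$ join the other two. The diagonals of the quadrilateral are $s_{11}$ and $s_{23}$. An arc between adjacent sides crosses one of them, and an arc between opposite sides crosses both. So the number of sign changes in the word is
\begin{equation}\label{changes}
i(X,s_{11})+i(X,s_{23})-i(X,s_{12})-i(X,s_{13}).
\end{equation}

Using Dehn--Thurston coordinates, take multicurves $\nu_1,\nu_2,\nu_3$ whose intersection numbers with $(d_1,d_2,d_3)$ are $(2,0,0)$, $(0,2,2)$ and $(4,2,2)$, and which miss the other pants curves. They meet $R$ in $s_{11}$, $2s_{23}$ and $2s_{12}+2s_{13}$ respectively. Twice the number \eqref{changes} is then $2i(X,\nu_1)+i(X,\nu_2)-i(X,\nu_3)$. This expression vanishes if $X$ is replaced by any pants curve. Hence it vanishes for $\mu$, and so for $X$. Therefore the word has no sign changes.

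Replacing $X$ by $X^{-1}$ if necessary, $X$ is a positive word in $d_2,d_3$. It is not a power of $d_2$, $d_3$ or $d_2d_3$, so both letters occur, and so does $d_2^2$ or $d_3^2$. In the first case
\[ X=\prod_m d_2^{\,j_m}d_3=\prod_m d_2^{\,j_m-1}d_1^{-1},\qquad j_m\geq0, \]
with some $j_m\geq2$. The last word is cyclically reduced. It contains $d_2d_1^{-1}$ and $d_1^{-1}d_2$, but not $d_1d_2^{-1}$. So the cutting that corresponds to the generators $d_1,d_2$ is crossed and not balanced. If $d_3$ were not glued to another boundary component of $R$, the previous paragraph would forbid sign changes in this word. Hence $d_3$ is glued to $d_2$, and (B) holds. In the second case we argue in the same way with $X=\prod d_2d_3^{\,j_m}=\prod d_1^{-1}d_3^{\,j_m-1}$.
\end{proof}

\subsection{Linked curves}

\begin{lemma}\label{split}
If $X$ is linked with an ending lamination, then it is linked with one whose polygons have at most four sides.
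\end{lemma}

\begin{proof}
Measured ending laminations correspond to measured foliations $\mathcal F$ without saddle connections. The sides of a polygon correspond to the {\em sectors} between consecutive prongs of a singularity. Call a loop {\em transverse} if it crosses the leaves monotonically away from the singularities, and changes sector whenever it goes through one. In the universal cover a transverse loop meets each leaf, singular or not, at most once. In particular it can go between non-adjacent sectors only through the singular point. So a class with a transverse representative is linked exactly when this representative passes twice through a singularity, using two interlaced pairs of sectors.

{\sl Step 1: a flat model.} Let $\mathcal F$ correspond to the given lamination. Choose a simple closed transversal $\nu$ missing the singularities. (Close up a long leaf segment, smooth the double points and keep one component.) Cut $M$ along $\nu$, and along each prong up to its first point on $\nu$. We get finitely many rectangles, foliated by segments from $\nu$ to $\nu$, with exactly one singularity on each horizontal side. Give them width $2$, with the singularities at the midpoints. This is a flat structure with horizontal foliation $\mathcal F$. A flat geodesic $\alpha$ representing $X$ consists of finitely many non-horizontal segments and is transverse.

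The vertical midlines of the rectangles form a ribbon graph $\Gamma$, with one half-edge in each sector. Its complement is a flat cylinder $(-1,1)\times\R/L\Z$. Give the signs $+1$ and $-1$ to the two ends of the cylinder, which are the two faces of $\Gamma$. For an edge $e$ let $w(e)$ be the sum of the signs on its two sides. The lengths of the edges satisfy
\begin{equation}\label{lengths}
\sum_e w(e)\,l(e)=0.
\end{equation}
Conversely, a flat cylinder can be glued to any metric ribbon graph with two faces that satisfies \eqref{lengths}.

{\sl Step 2: expanding the vertices.} Mark the four half-edges in the sectors used by two interlaced passes of $\alpha$. Pick a corner in each of the four gaps between them. These corners divide the half-edges of that vertex into four groups. Move each group with more than one element to a new vertex, joined to the old vertex by a new edge. Then, as long as some vertex has valence at least $5$, move three of its consecutive half-edges to a new vertex in the same way, never moving an edge created for one of the four groups. At the end all valences are $3$ or $4$. Give the new edges a small length $\delta$.

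We must restore \eqref{lengths}. If some old edge has $w\neq0$, we change its length by $O(\delta)$. Otherwise the signs of the corners alternate around every vertex of $\Gamma$. A gap with more than one corner then contains both signs, and two adjacent gaps with a single corner have opposite signs. So we can pick the four corners with two of each sign. The edge attached to a group has $w$ equal to the sum of the signs of the two corners bounding the group, and these sums add up to zero. The later edges split off three half-edges with $w=0$, so they have $w=0$ too. Thus \eqref{lengths} holds, and we obtain a flat surface $M_\delta$.

{\sl Step 3: carrying $\alpha$ over.} Let $h:M_\delta\to M$ collapse the new edges and be affine on the old ones. On the cylinder put $h(x,y)=(x,h_x(y))$. Here $h_{\pm1}$ are prescribed, $h_0$ is a similarity, and $h_x$ interpolates linearly between them. We glue the cylinder so that $h_{\pm1}$ are $O(\delta)$-close to $h_0$. Then $h$ is homotopic to a homeomorphism, is injective outside the collapsed trees, and sends horizontal segments to curves of slope $O(\delta)$.

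For small $\delta$ it follows that the preimage of $\alpha$, completed by embedded paths in the trees, is a transverse loop in $M_\delta$. It has two interlaced passes at the vertex that separates the four groups. Replace it by a polygonal loop with non-horizontal sides and the same passes. Finally rotate the horizontal direction slightly, to a direction with no saddle connections. The loop remains transverse and uses the same sectors, and all singularities have three or four prongs.
\end{proof}

{\sl Proof of Proposition \ref{dichotomy}:} By Lemmas \ref{pants} and \ref{split} we may assume that $X$ is linked with an ending lamination $\lambda$ whose polygons have three or four sides. Take $\alpha$ in standard position. A minimal lamination is a Hausdorff limit of simple closed geodesics \cite[\S4.2]{CEG}. So there is a simple closed curve $\gamma\subset U$, transverse to the ties and meeting all of them. The segments of ties between consecutive strands of $\gamma$ form bands that join the cusps in pairs. (They form no annulus, because $\gamma$ is connected and $M$ is not a torus.) The remaining segments enlarge the complementary discs to polygons with sides on $\gamma$. This cutting is adapted to $\alpha$, and the link gives a crossed quadrilateral. \qed

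\section{Formulas for the leading term of the bracket}\label{s.lead}

In this section we fix a cutting of either kind, adapted to a representative $\alpha$ of $X$. Let $\alpha_1,\dots,\alpha_N$ be the successive arcs of $\alpha$, with indices modulo $N$. Co-orient $\gamma$, and let $e_m=\pm1$ be the sign with which $\alpha$ crosses it between $\alpha_m$ and $\alpha_{m+1}$. Let $\beta$ be a parallel copy of $\alpha$ with the opposite orientation, and $\beta_m$ its arc next to $\alpha_m$. Inside the polygons we draw all arcs as straight chords. Then $\alpha$ and $\beta$ meet only in the polygons, and two arcs meet at most once.

\subsection{Configurations}

\begin{definition}\label{d.conf}
Let $n=2k+1$. A {\em $k$-configuration} assigns to each side $a$ of each polygon a $k\times n$ matrix $P_a$ and an $n\times k$ matrix $Q_a$. For sides $a,b$ of one polygon we put $T_{ab}=P_aQ_b$, and we require:
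\begin{enumerate}
\item $T_{aa}=0$, and $T_{ab}$ is invertible for $a\neq b$;
\item if a band continues the sides $a,b$ into the sides $a',b'$, then $T_{ab}=T_{a'b'}$ and $T_{ba}=T_{b'a'}$.
\end{enumerate}
\end{definition}

Each arc, in a polygon or in a band, thus has a matrix $T(\alpha_m)$ or $T(\beta_m)$. Given $g_+,g_-\in GL_k(\C)$, we read once around $\alpha$ and $\beta$:
\begin{align*}
A_m&=T(\alpha_m)\,g_{e_m}\,T(\alpha_{m+1})\,g_{e_{m+1}}\cdots T(\alpha_{m-1})\,g_{e_{m-1}},\\
B_m&=T(\beta_m)\,g_{-e_{m-1}}\,T(\beta_{m-1})\,g_{-e_{m-2}}\cdots T(\beta_{m+1})\,g_{-e_{m}}.
\end{align*}

\begin{proposition}\label{leading}
If $X$ commutes in rank $2k+1$, then for every $k$-configuration and all $g_\pm\in GL_k(\C)$,
\begin{equation}\label{star}
\sum_{p\in\alpha\cap\beta}\epsilon_p\,\tr\big(A_m\,T_{ad}\,T_{cd}^{-1}\,B_l\,T_{cb}\,T_{ab}^{-1}\big)=0,
\end{equation}
where $p$ lies on the arc $\alpha_m$, of type $ab$, and on the arc $\beta_l$, of type $cd$.
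\end{proposition}

\begin{proof}
We build a local system of row vectors in $\C^n$, depending on a parameter $r$. Parallel transport is multiplication on the right. Suppose first that $M$ is closed, and take the trivial system on each polygon.

Consider a band from the sides $a,b$ to the sides $a',b'$, where the boundary orientation runs from $a$ to $a'$ and from $b'$ to $b$. By Definition \ref{d.conf}(1), $\C^n$ is the direct sum of the row spaces of $P_a$ and $P_b$ and the line $\{y: yQ_a=yQ_b=0\}$. The same holds at the other end. Given $s>0$, define the transport along the band as the matrix $J\in SL_n(\C)$ that sends the line to the line and satisfies
\[ P_aJ=sP_{a'},\qquad P_bJ=s^{-1}P_{b'}. \]
By Definition \ref{d.conf}(2) we also have $JQ_{a'}=s^{-1}Q_a$ and $JQ_{b'}=sQ_b$.

If $\gamma$ does not separate, some band has its sides on different boundary circles, and we give it $s=2$. If $\gamma$ separates, we give $s=\sqrt2$ to one band in each component. All other bands get $s=1$. Then the holonomy $H_a$ around either oriented boundary circle, starting at a side $a$, satisfies
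\[ P_aH_a=2P_a,\qquad H_aQ_a=\tfrac12Q_a,\qquad \det H_a=1. \]
So $H_a$ is diagonalizable, with eigenvalues $2,1,\frac12$ of multiplicities $k,1,k$. The $2$-eigenspace is the row space of $P_a$. The map $y\mapsto yQ_a$ identifies the $\frac12$-eigenspace with $\C^k$ and kills the other two.

Take a point of $\gamma$, with the side $a$ before it and the side $a'$ after it for the co-orientation. (We trivialize each band by the polygon at one of its ends.) Define the transport across $\gamma$ at this point as follows:
\begin{itemize}
\item on the $\frac12$-eigenspace of $H_a$ it is $y\mapsto r\,yQ_ag_+P_{a'}$;
\item on the $\frac12$-eigenspace of $H_{a'}$ its inverse is $y\mapsto r\,yQ_{a'}g_-P_a$;
\item between the $1$-eigenspaces it is a fixed isomorphism.
\end{itemize}
This conjugates $H_a$ to $H_{a'}^{-1}$. The two circles induce opposite orientations on $\gamma$, so we get a local system on $M$. As $r\to\infty$, the transport across any point of $\gamma$, with sign $\pm$ and from a side $b$ to a side $b'$, is
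\begin{equation}\label{across}
r\,\vartheta\,Q_b\,g_\pm P_{b'}+O(1).
\end{equation}
Here $\vartheta\neq0$ is a scalar depending only on the point and the direction. If $M$ is a pair of pants there is no holonomy to match. We obtain \eqref{across} by the same definition on each seam, using at each side any splitting of the flag formed by the row space of $P_a$ and $\{y:yQ_a=0\}$.

The loop $\alpha_p\beta_p$ crosses $\gamma$ at the same $2N$ points for every $p$. Its arcs are those of $\alpha$ and $\beta$, except that $\alpha_m$ and $\beta_l$ are replaced by arcs of types $ad$ and $cb$. By \eqref{across}, the coefficient of $r^{2N}$ in its trace is
\[ \Theta\,\tr\big((T_{ab}^{-1}A_m)\,T_{ad}\,(T_{cd}^{-1}B_l)\,T_{cb}\big), \]
with $\Theta\neq0$ independent of $p$. This includes the cases $a=d$ and $c=b$, where the coefficient is zero. Summing over $p$ gives \eqref{star}.
\end{proof}

We shall use the {\em cross ratio}
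\[ R(ab,cd)=T_{ad}\,T_{cd}^{-1}\,T_{cb}\,T_{ab}^{-1}. \]

\begin{remark}\label{ratio}
If arcs of types $ab$ and $cd$ end on a common side, then $R(ab,cd)$ is $0$ or the identity. If they meet and have no side in common, they lie in a crossed quadrilateral and join its two pairs of opposite sides. Any two arcs of the latter kind meet exactly once, with a sign determined by their types. Also, if each $P_a$ is replaced by $U_aP_a$ and each $Q_a$ by $Q_aV_a$, with $U_a$ and $V_a$ invertible, then $R(ab,cd)$ becomes $U_aR(ab,cd)U_a^{-1}$.
\end{remark}

\subsection{Regular tetrahedra}

Our configurations come from placing the sides of each polygon at vertices of a regular ideal tetrahedron.

\begin{lemma}\label{vectors}
We can assign a vector $\xi_a\in\C^2$ to each side of each polygon so that the numbers $t_{ab}=\det(\xi_a,\xi_b)$ satisfy:
\begin{enumerate}
\item $|t_{ab}|=1$ for $a\neq b$;
\item $t_{ab}=t_{a'b'}$ when a band continues $a,b$ into $a',b'$;
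\item $t_{13}t_{24}/(t_{14}t_{23})=e^{\pm i\pi/3}$ in each quadrilateral.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to choose numbers $t_{ab}=-t_{ba}$ with these properties for adjacent sides. Indeed, in a quadrilateral we then put $t_{12}=1$ and define $t_{34}$ by the Pl\"ucker relation
\begin{equation}\label{plucker}
t_{12}t_{34}=t_{13}t_{24}-t_{14}t_{23}.
\end{equation}
This gives $|t_{34}|=|e^{\pm i\pi/3}-1|=1$. The relation is the only condition for the existence of the vectors, and in a triangle there is none. This settles the case of a pair of pants.

Let $M$ be closed. Give each band a transverse direction and a real number $\theta$, and put $t_{ab}=e^{i\theta}$ when this direction goes from $a$ to $b$. In a quadrilateral $K$ the ratio in (3) is $\pm e^{if_K}$, where $f_K$ is the alternating sum of the numbers $\theta$ at its four cusps. If the linear forms $f_K$ are independent, we are done.

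Suppose that $\sum y_Kf_K=0$ is a non-trivial relation. Label each cusp of $K$ by $y_K$ times its coefficient in the alternating sum, and label the cusps of triangles by $0$. The two ends of a band have opposite labels. So in a component of the cut surface where some label is nonzero, all polygons are quadrilaterals and all labels have the same absolute value.

Direct the bands of this component from the negative label to the positive one. Each side of a polygon runs from a cusp where a band arrives to a cusp where one leaves, so these directions orient the boundary circles. Exactly one of the two sides of a band agrees with the boundary orientation, so its sides lie on different circles. Hence this component is the whole cut surface. The relation is therefore unique up to scale, and we may take $y_K=\pm1$. There are twice as many bands as quadrilaterals, so the number of quadrilaterals is $-\chi(M)$, which is even.

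Now choose all transverse directions from the first circle to the second, and number each quadrilateral so that its sides $1,2$ are on the first circle. This changes each $f_K$ at most by a sign, and the ratio in (3) becomes $e^{if_K}$. We can prescribe values $f_K=\pm\pi/3$ that satisfy the only relation.
\end{proof}

Write $\xi_a=(x_a,y_a)$. The matrices
\begin{equation}\label{base}
P_a=\begin{pmatrix}x_a&y_a&0&0&0\\0&0&x_a^2&x_ay_a&y_a^2\end{pmatrix},\quad
Q_a=\begin{pmatrix}y_a&-x_a&0&0&0\\0&0&y_a^2&-2x_ay_a&x_a^2\end{pmatrix}^{T}
\end{equation}
form a $2$-configuration with $T_{ab}=\diag(t_{ab},t_{ab}^2)$. Their quadratic blocks alone form a $1$-configuration with $T_{ab}=t_{ab}^2$.

\section{Non-vanishing of the leading term}\label{s.nonzero}

We keep the notation of section \ref{s.lead}.

\subsection{Unbalanced quadrilaterals}

\begin{lemma}\label{unbalanced}
If $X$ commutes in rank $3$, then every crossed quadrilateral is balanced.
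\end{lemma}

\begin{proof}
Start with the $1$-configuration $T_{ab}=t_{ab}^2$. In the given quadrilateral we may replace $T_{12},T_{21},T_{34},T_{43}$ by any nonzero numbers for which the $4\times4$ matrix $(T_{ab})$ is singular, since it then factors through $\C^3$. Put $T_{12}=T_{34}=s$ and $T_{43}=1$. The determinant is affine in $T_{21}$, and for $s=0$ it equals
\[ (T_{13}T_{24}-T_{14}T_{23})^2-T_{14}T_{32}T_{21}. \]
The first term is nonzero by Lemma \ref{vectors}(3). So for small $s\neq0$ we can solve for $T_{21}$, and the solution has a nonzero limit as $s\to0$.

For $k=1$, Equation \eqref{star} says that $\sum_p\epsilon_pR(ab,cd)=0$. By Remark \ref{ratio}, the only terms of order $s^{-2}$ come from an arc of type $12$ meeting an arc of type $34$. The curve $\beta$ has $n_{ba}$ arcs of type $ab$, so the coefficient of $s^{-2}$ is
\[ \pm(n_{12}n_{43}-n_{34}n_{21})\,T_{14}T_{32}. \]
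Thus $n_{12}n_{43}=n_{21}n_{34}$. Exchanging the names of sides $3$ and $4$ gives $n_{12}n_{34}=n_{21}n_{43}$. Adding these, and using $n_{34}+n_{43}>0$, we get $n_{12}=n_{21}$. By symmetry $n_{34}=n_{43}$.
\end{proof}

\begin{corollary}\label{caseB}
In case {\rm(B)} of Proposition \ref{dichotomy}, $X$ does not commute in rank $5$ on $M$.
\end{corollary}

\begin{proof}
The group $\pi_1(R)$ is free on the two boundary loops $d_2,d_3$ that are glued together in $H$. We obtain $\pi_1(H)$ by adding a letter that conjugates $d_2$ to $d_3^{-1}$. By Lemma \ref{unbalanced} there is $\rho:\pi_1(R)\to GL_3(\C)$ with $F_X(\rho)\neq0$, and we may assume that $\rho(d_2)$ and $\rho(d_3)$ are diagonalizable.

By Lemma \ref{basic} we may multiply $\rho(d_2)$ by a scalar. So we may assume that $\rho(d_2)$ and $\rho(d_3)^{-1}$ have eigenvalues $(\lambda,\lambda_1,\lambda_2)$ and $(\lambda,\mu_1,\mu_2)$. Add to $\rho$ the two one-dimensional representations $d_2\mapsto\mu_j$, $d_3^{-1}\mapsto\lambda_j$. This does not change $F_X$, and it makes the images of $d_2$ and $d_3^{-1}$ conjugate. The sum therefore extends to $\pi_1(H)$, and by Remark \ref{retract} to $\pi_1(M)$.
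\end{proof}

\subsection{Balanced quadrilaterals}

For a $2$-configuration define, in the notation of \eqref{star},
\[ S_m=\sum_{p\in\alpha_m\cap\beta}\epsilon_p\,R(ab,cd),\qquad S'_l=\sum_{p\in\alpha\cap\beta_l}\epsilon_p\,R(cd,ab). \]
Let $\sigma_m$ be the upper right entry of $S_m$, and let $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

\begin{lemma}\label{balanced}
Suppose that there is a crossed quadrilateral, and that all crossed quadrilaterals are balanced. Then there is a $2$-configuration such that:
\begin{enumerate}
\item each $T_{ab}$ with $a\neq b$ is upper triangular with diagonal $(t_{ab},t_{ab}^2)$, where $t_{ba}=-t_{ab}$ and $|t_{ab}|=1$;
\item each of the matrices $S_m$ and $S'_l$ has its two diagonal entries equal;
\item $\sum_m\sigma_m\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we show that (2) follows from (1) and \eqref{plucker}. By Remark \ref{ratio}, $S_m$ is a scalar matrix unless $\alpha_m$ joins opposite sides of a crossed quadrilateral. Say it has type $12$. It meets $n_{34}$ arcs of $\beta$ of type $34$ with one sign, and the same number of type $43$ with the other sign. So, up to adding a scalar matrix,
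\begin{equation}\label{Sm}
S_m=\pm n_{34}\big(R(12,34)-R(12,43)\big),
\end{equation}
with the same sign for all arcs of this type. The two cross ratios have diagonals $(\kappa,\kappa^2)$ and $(\kappa',\kappa'^2)$, where
\[ \kappa=-\frac{t_{14}t_{23}}{t_{12}t_{34}},\qquad \kappa'=\frac{t_{13}t_{24}}{t_{12}t_{34}}. \]
By \eqref{plucker} we have $\kappa+\kappa'=1$, hence $\kappa^2-\kappa'^2=\kappa-\kappa'$. The same argument applies to $S'_l$.

To obtain (3) we start from \eqref{base} and make three changes in one crossed quadrilateral $K$. The arcs outside $K$ will keep $\sigma_m=0$.

{\sl First change.} Replace the three zeros in the first row of $P_1$ by the vector whose product with $(y^2,-2xy,x^2)^T$ is the quadratic form $\det(\xi_1,\xi)\det(\xi_2,\xi)$ in $\xi=(x,y)$. Then $T_{1b}$ acquires the upper right entry $t_{1b}t_{2b}$, so only $T_{13}$ and $T_{14}$ change. The upper right entry of $R(12,34)-R(12,43)$ becomes
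\[ \frac{t_{14}t_{24}t_{23}^2-t_{13}t_{23}t_{24}^2}{(t_{12}t_{34})^2}=-\frac{t_{23}t_{24}}{t_{12}t_{34}}\neq0. \]
The matrices $R(21,34)$ and $R(21,43)$ do not involve $P_1$ and stay diagonal. Let $\Sigma$ be the sum of the $\sigma_m$ over the arcs of types $12$ and $21$ in $K$, and $\Sigma'$ the sum over those of types $34$ and $43$. Since $n_{12}n_{34}>0$, Equation \eqref{Sm} gives $\Sigma\neq0$.

{\sl Second change.} The first change broke condition (2) of Definition \ref{d.conf}. To restore it, replace $P_a$ by $(1+\eta_aE)P_a$ for $a=1,2$, and $Q_b$ by $Q_b(1+\eta_bE)$ for $b=3,4$. For these $a$ and $b$ this leaves $T_{ba}$ unchanged and adds $t_{ab}(\eta_at_{ab}+\eta_b)E$ to $T_{ab}$. The four linear forms $\eta_at_{ab}+\eta_b$ are independent, because $t_{13}t_{24}\neq t_{14}t_{23}$. So we can give the four matrices $T_{ab}$ their original values. By Remark \ref{ratio} and (2), the $\sigma_m$ do not change.

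{\sl Third change.} Let $|\omega|=1$ and $\Omega=\diag(\omega,\omega^2)$. Replace $(P_a,Q_a)$ by $(\Omega P_a,Q_a\Omega)$ for $a=1,2$, and by $(\Omega^{-1}P_a,Q_a\Omega^{-1})$ for $a=3,4$. The matrices $T_{ab}$ of adjacent sides are diagonal, so they do not change. Property (1) and Equation \eqref{plucker} still hold, with $t_{12}$ and $t_{34}$ multiplied by $\omega^2$ and $\omega^{-2}$. By Remark \ref{ratio} we now have $\sum_m\sigma_m=\omega^{-1}\Sigma+\omega\Sigma'$. This is nonzero for $\omega=1$ or for $\omega=i$.
\end{proof}

\subsection{Phases along the curve}

\begin{lemma}\label{phases}
If a configuration as in Lemma \ref{balanced} exists, then $X$ does not commute in rank $5$.
\end{lemma}

\begin{proof}
Suppose that it does, so that \eqref{star} holds for this configuration and all $g_\pm$. Define partial products along $\alpha$ and $\beta$ by
\[ D_1=1,\quad D_{m+1}=D_mT(\alpha_m)g_{e_m},\qquad D'_N=1,\quad D'_{m-1}=D'_mT(\beta_m)g_{-e_{m-1}}, \]
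for $1\leq m\leq N$. With $A=D_{N+1}$ and $B=D'_0$ we have $A_m=D_m^{-1}AD_m$ and $B_m=D_m'^{-1}BD'_m$. We take
\[ g_\pm=\diag(\pm\zeta,1)\,(1+u_\pm E),\qquad |\zeta|=1,\quad u_\pm\in\C. \]

For an invertible upper triangular matrix let $q$ be its first diagonal entry divided by its second. Put $z_m=q(D_m)$ and $z'_m=q(D'_m)$. Then $z_m=c_m\zeta^{m-1}$, where $c_m$ is a constant of modulus one. We let $\zeta$ be any of the $N$ solutions of $z_{N+1}=1$.

Reversing an arc changes the sign of $q(T)$, and reversing a crossing changes the sign of $q(g_\pm)$. These signs cancel in pairs, so
\begin{equation}\label{reverse}
z'_m=\prod_{j=m+1}^{N}q(T(\alpha_j))\,q(g_{e_{j-1}})=e_me_N\,\frac{z_{N+1}}{z_{m+1}}=e_me_N\,\overline{z_{m+1}}.
\end{equation}
In particular $q(A)=q(B)=1$. Define
\[ Z_\pm=\sum_{e_m=\pm1}z_{m+1},\qquad Z'_\pm=\sum_{-e_m=\pm1}z'_m,\qquad \Lambda=\sum_m z_m\sigma_m, \]
with $m$ running modulo $N$. By \eqref{reverse} we have $Z'_\pm=\mp e_N\overline{Z_\mp}$, and so
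\begin{equation}\label{kramers}
\det\begin{pmatrix}Z_+&Z_-\\Z'_+&Z'_-\end{pmatrix}=e_N\big(|Z_+|^2+|Z_-|^2\big).
\end{equation}

{\sl Claim:} If $(Z_+,Z_-)\neq(0,0)$ then $\Lambda=0$.

For upper triangular $D$ we have $DED^{-1}=q(D)E$. So the upper right entries of $A$ and $B$, divided by their diagonal entries, are affine functions of $(u_+,u_-)$ with linear parts
\[ Z_+u_++Z_-u_-\qquad\text{and}\qquad Z'_+u_++Z'_-u_-. \]
By \eqref{kramers} we can choose $u_\pm$ so that both $A$ and $B$ are scalar matrices.

Now replace $g_\pm$ by $g_\pm(1+s\,v_\pm E^T)$ and differentiate at $s=0$. The derivatives of $A$ and $B$ are $YA$ and $Y'B$, where
\[ Y=\sum_{m=1}^{N} v_{e_m}D_{m+1}E^TD_{m+1}^{-1},\qquad Y'=\sum_{m=0}^{N-1} v_{-e_m}D'_mE^TD_m'^{-1}. \]
These matrices have trace zero. Their lower left entries are $\overline{Z_+}v_++\overline{Z_-}v_-$ and $\overline{Z'_+}v_++\overline{Z'_-}v_-$. By \eqref{kramers} we can choose $v_\pm$ to make these entries $1$ and $0$.

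Since $A$ is scalar, the derivative of $A_m$ is $D_m^{-1}YD_mA$, and likewise for $B_l$. So the derivative of \eqref{star}, divided by the two scalars, reads
\[ \tr\Big(Y\sum_mD_mS_mD_m^{-1}\Big)+\tr\Big(Y'\sum_lD'_lS'_lD_l'^{-1}\Big)=0. \]
By Lemma \ref{balanced}(2), the first sum is a scalar matrix plus $\Lambda E$, and the second is a scalar matrix plus a multiple of $E$. The left hand side therefore equals $\Lambda$. This proves the claim.

By the claim, $\Lambda\,\overline{(Z_++Z_-)}=0$ for each of the $N$ values of $\zeta$. These values form a coset of the $N$-th roots of unity, and the $\sigma_m$ do not depend on $\zeta$. Summing over them we get
\[ 0=\sum_\zeta\ \sum_{m,l=1}^N\sigma_m\,c_m\overline{c_l}\,\zeta^{m-l}=N\sum_m\sigma_m, \]
contradicting Lemma \ref{balanced}(3).
\end{proof}

\begin{remark}\label{four}
The rank $5=2+3$ is used in \eqref{reverse}. One diagonal entry of $T_{ab}$ is antisymmetric in $a,b$ and the other is symmetric. With two blocks of rank $2$ both entries would be antisymmetric. The corresponding determinant is then $\pm(|Z_+|^2-|Z_-|^2)$, and we do not know how to keep it from vanishing.
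\end{remark}

{\sl Proof of Theorem \ref{main}:} Powers of simple curves commute in every rank. Let $X$ be any other class. By Lemma \ref{basic} it is enough to show that $X$ does not commute in rank $5$.

Suppose first that $M$ is closed. Its genus is then at least two, and Proposition \ref{dichotomy} applies. Case (B) is Corollary \ref{caseB}. In case (A), assume that $X$ commutes in rank $5$. Then it commutes in rank $3$, so all crossed quadrilaterals are balanced by Lemma \ref{unbalanced}. Lemmas \ref{balanced} and \ref{phases} give a contradiction.

If $M$ is not closed, $X$ has a representative in a compact connected subsurface $M_0$ such that $\pi_1(M_0)$ is a free factor of $\pi_1(M)$. This subsurface is neither a disc nor an annulus. Its double is a closed surface in which $M_0$ is $\pi_1$-injective, so $X$ is not a power of a simple curve there. The closed case gives a representation $\rho$ of rank $5$ of the double with $F_X(\rho)\neq0$. We restrict it to $\pi_1(M_0)$ and extend it to $\pi_1(M)$. Since the bracket is computed inside $M_0$, the value of $F_X$ does not change. \qed

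\end{document}
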